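# Unconditional sums of narrow operators on $C(K,E)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilik, Kadets, Shvidkoy, Sirotkin and Werner proved that pointwise unconditionally convergent sums of narrow operators on $C(K,E)$ are narrow when $E$ is separable and USD-nonfriendly. We replace this hypothesis by necessary and sufficient conditions. For arbitrary $E$, the conclusion holds for all perfect $K$ as soon as it holds, for all perfect $K$, for sums of two operators. If $E$ is Asplund, or separable without copies of $\ell_1$, it holds exactly when the strong Daugavet functionals on $E$ form a linear space. We also answer their question about $C$-narrow operators, and solve a problem of Kadets, Kalton and Werner for all separable spaces.

## 1. Introduction

Banach spaces are real and nonzero, compact spaces are Hausdorff, and $\Delta=\{0,1\}^{\mathbb N}$. Following [2], an operator $T:X\to W$ is *strong Daugavet* (SD) if for all $x,y\in S_X$ and $\varepsilon>0$ there is $u\in B_X$ with
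$$\|x+u\|>2-\varepsilon,\qquad \|T(u-y)\|<\varepsilon. \tag{1}$$
It is *narrow* if $(T,z^*):X\to W\oplus_1\mathbb R$ is SD for every $z^*\in X^*$. Consider two properties of $X$, each required for all range spaces $W$.

- $(S_2)$ The sum of two narrow operators $X\to W$ is narrow.
- $(S_\infty)$ The sum of a pointwise unconditionally convergent series of narrow operators $X\to W$ is narrow.

Clearly $(S_\infty)$ implies $(S_2)$. For $\varphi\in E^*$ put
$$d_E(\varphi)=\sup_{x,y\in S_E,\ \varepsilon>0}\ \inf\{|\varphi(u-y)|:u\in B_E,\ \|x+u\|>2-\varepsilon\}.$$
This function is 2-Lipschitz. Its zero set $N(E)$ is the set of SD functionals, and is closed under scalar multiplication. The space $E$ is *SD-nonfriendly* if $N(E)=\{0\}$. It is *USD-nonfriendly* if $\inf_{S_{E^*}}d_E>0$. By [1, Proposition 2.1 and Lemma 2.3], these are equivalent to the original definitions.

An operator $T$ on $C(K,E)$ is *$C$-narrow* if for every nonempty open $U\subset K$, $e\in S_E$ and $\varepsilon>0$ there is a nonnegative $g\in S_{C(K)}$, supported in $U$, with $\|T(g\otimes e)\|<\varepsilon$ (see [1, Proposition 4.2]).

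### Previous results

Bilik, Kadets, Shvidkoy, Sirotkin and Werner [1] proved the following.

- If $E$ is separable and USD-nonfriendly, then every SD operator on $C(K,E)$ is $C$-narrow, and $C(K,E)$ has $(S_\infty)$ (Proposition 4.3(b) and Corollary 4.5).
- If every SD operator on $C(K,E)$ is $C$-narrow, then $E$ is SD-nonfriendly (Proposition 4.3(c)). They left the converse open.
- The spaces $C([0,1],\ell_1)$ and $C([0,1],L_1)$ fail $(S_2)$ (Theorem 3.9 and the remark after it).

Kadets, Kalton and Werner [3] proved an unconditional sum theorem for the related class of hereditarily PP-narrow operators on $L_1$. Their Problem (5) asks: if $X$ has the Daugavet property and the narrow operators $X\to W$ form a linear space, is that space closed under pointwise unconditionally convergent sums?

I know of no later improvement of the sum theorem of [1], and of no earlier answer to these two questions. I have not been able to consult the monograph [4].

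### New results

**Theorem 1.**

(a) Let $E$ be any Banach space. Then $C(K,E)$ has $(S_\infty)$ for every perfect compact $K$ if and only if it has $(S_2)$ for every perfect compact $K$.

(b) Suppose that $E$ satisfies one of the following:

- $E$ is an Asplund space, of any density;
- $E$ is separable and contains no copy of $\ell_1$;
- $E$ is separable and $N(E)$ is norm separable.

Then, for each perfect compact $K$,
$$C(K,E)\text{ has }(S_\infty)\iff C(K,E)\text{ has }(S_2)\iff N(E)\text{ is a linear subspace of }E^*.$$

The third case includes every separable SD-nonfriendly space, so it contains the sum theorem of [1].

**Theorem 2.** Let $T=\sum_nT_n:X\to W$ converge pointwise unconditionally. Suppose that $\sum_{n\in A}T_n$ is narrow for every nonempty finite $A\subset\mathbb N$.

(a) If $X$ is separable, there is $A\subset\mathbb N$ such that both $\sum_{n\in A}T_n$ and $\sum_{n\notin A}T_n$ are narrow. The same holds with "SD" in place of "narrow" in both hypothesis and conclusion.

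(b) If $X$ contains no complemented copy of $\ell_1$, then $T$ is narrow.

In particular, the Kadets–Kalton–Werner problem has a positive answer if $X$ is separable or contains no complemented $\ell_1$.

**Theorem 3.** Let $E$ be separable or Asplund, and let $K$ be compact. Every SD operator on $C(K,E)$ is $C$-narrow if and only if $E$ is SD-nonfriendly.

Section 6 shows that these improvements are strict. It also gives two new counterexamples to $(S_2)$, one with $E$ isomorphic to $\ell_2$ and one with $E$ nonseparable and USD-nonfriendly. The second shows that the converse asked for in [1] is false for general $E$.

## 2. Tools

For $S:E\to W$, define $S^K:C(K,E)\to C(K,W)$ by $S^Kf=S\circ f$. Let $\Omega_X$ be the set of extreme points of $B_{X^*}$, with the weak\* topology. We use the following known facts.

- **(F1)** If $T$ is SD, then (1) can be achieved for every $y\in B_X$ [1, Lemma 1.2].
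- **(F2)** If $K$ is perfect, every SD operator on $C(K,E)$ is narrow [1, Theorem 3.7].
- **(F3)** $S^K$ is SD if and only if $S$ is SD [1, Proposition 3.8].
- **(F4)** (Choquet [5].) $\Omega_X$ is a Baire space. Each of its nonempty open subsets contains a set $\{x^*\in\Omega_X:x^*(x)>1-\alpha\}$ with $x\in S_X$ and $\alpha>0$.
- **(F5)** (Bessaga–Pełczyński [6].) If $X^*$ contains no copy of $c_0$ and $\sum|x_n^*(x)|<\infty$ for all $x\in X$, then $\sum x_n^*$ converges unconditionally in norm. This applies when $X$ contains no complemented $\ell_1$, and in particular when $X=C(K)$.

Baire category arguments on $\Omega_X$ are an established tool in this area; see [7].

For $x^*\in S_{X^*}$ and a linear subspace $Y\subset X^*$, write $x^*\perp Y$ if $\|x^*+\varphi\|=1+\|\varphi\|$ for all $\varphi\in Y$. Call $A\subset S_{X^*}$ *norming* if $\sup_{x^*\in A}x^*(x)=\|x\|$ for all $x$. Dense subsets of $\Omega_X$ are norming.

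**Lemma 4.** Let $T:X\to W$, $x^*\in S_{X^*}$ and $y\in B_X$. The following are equivalent:
$$\forall\varepsilon>0\ \ \exists u\in B_X:\quad x^*(u)>1-\varepsilon,\quad\|T(u-y)\|<\varepsilon; \tag{2}$$
$$\|ax^*+T^*w^*\|\ge a+w^*(Ty)\qquad(a\in\mathbb R,\ w^*\in W^*). \tag{3}$$
Moreover, $x^*\perp T^*W^*$ if and only if (2) holds for all $y\in S_X$, and in that case (2) holds for all $y\in B_X$. If $\{x^*:x^*\perp T^*W^*\}$ is norming, then $T$ is SD.

*Proof.* Condition (2) says that $(1,Ty)$ lies in the closure of the convex set $\{(x^*(u),Tu):u\in B_X\}$. By the Hahn–Banach theorem, this is (3).

If (3) holds for all $y\in S_X$, take $a=1$ and the supremum over $y$ to get $x^*\perp T^*W^*$. Conversely, this relation gives $\|ax^*+T^*w^*\|=|a|+\|T^*w^*\|$, and hence (3) for all $y\in B_X$.

For the last assertion, apply (2) with $x^*(x)$ close to 1. ∎

**Lemma 5.** Let $T:C(K,E)\to W$ be SD. For $y\in S_{C(K,E)}$ and $\varepsilon>0$, the set
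$$O(T,y,\varepsilon)=\{(t,e^*):\exists u\in B_{C(K,E)},\ e^*(u(t))>1-\varepsilon,\ \|T(u-y)\|<\varepsilon\}$$
is open and dense in $K\times\Omega_E$. If $K$ is metrizable and $E$ is separable, then $\delta_t\otimes e^*\perp T^*W^*$ for a residual set of pairs $(t,e^*)$.

Taking $K$ to be a point gives the same statements for SD operators on $E$.

*Proof.* The set is open because $(t,e^*)\mapsto e^*(u(t))$ is continuous. By (F4), for density it suffices to meet each set $U\times\{e^*:e^*(x)>1-\alpha\}$, where $U$ is nonempty and open, $x\in S_E$ and $\alpha>0$.

Choose a nonnegative $h\in S_{C(K)}$ vanishing off $U$, and let $0<\eta<\min(\alpha,\varepsilon,1)$. There is $u$ in the unit ball with $\|h\otimes x+u\|>2-\eta$ and $\|T(u-y)\|<\eta$. Pick $(t,e^*)\in K\times\Omega_E$ with
$$h(t)e^*(x)+e^*(u(t))>2-\eta.$$
Both summands exceed $1-\eta$. Thus $t\in U$, $e^*(x)>1-\alpha$ and $(t,e^*)\in O(T,y,\varepsilon)$.

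For the second assertion, intersect the sets $O(T,y,1/m)$ over $m\in\mathbb N$ and a countable dense set of $y$ in the sphere. At each point of the intersection, (2) holds for all $y$ in the sphere. Now apply Lemma 4. ∎

**Lemma 6.** Let $t\mapsto S_t\in L(E,W)$ be continuous on $K$ for the strong operator topology. Suppose that for all $x\in S_E$, $y\in B_E$ and $\varepsilon>0$, the set
$$\{t:\exists v\in B_E,\ \|x+v\|>2-\varepsilon,\ \|S_t(v-y)\|<\varepsilon\}$$
is dense in $K$. Then $(Sf)(t)=S_tf(t)$ defines an SD operator $S:C(K,E)\to C(K,W)$.

By (F1), the hypothesis holds if $S_t$ is SD for a dense set of $t$.

*Proof.* By uniform boundedness, $M=\sup_t\|S_t\|<\infty$, so $S$ is well defined and bounded. Let $f,g$ have norm one. Choose $t_0$ with $\|f(t_0)\|=1$, and put $x=f(t_0)$ and $y=g(t_0)$. Let $U$ be an open neighbourhood of $t_0$ on which $\|f(s)-x\|<\varepsilon$ and $\|g(s)-y\|<\varepsilon$.

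Choose $t\in U$ and $v$ as in the hypothesis. There is an open $V$ with $t\in V\subset U$ such that $\|S_s(v-y)\|<\varepsilon$ for $s\in V$. Take a continuous $h:K\to[0,1]$ vanishing off $V$ with $h(t)=1$. Then $u=(1-h)g+h\otimes v$ satisfies
$$\|u\|\le1,\qquad\|f+u\|>2-2\varepsilon,\qquad\|S(u-g)\|\le(1+M)\varepsilon.\qquad∎$$

The convex hull criterion in the next proof is a form of the geometric description of narrowness in [2, Proposition 3.11]. It removes the quantifier over the nonseparable space $X^*$.

**Lemma 7.** If $X$ is separable, the SD operators and the narrow operators each form a $G_\delta$ subset of $L(X,W)$ in the strong operator topology.

*Proof.* For fixed $x,y,\varepsilon$, the solvability of (1) is an open condition on $T$. It suffices to impose it for $\varepsilon=1/m$ and for $x,y$ in a countable dense subset of $S_X$. This proves the SD assertion.

The same reasoning proves the other assertion once we show that $T$ is narrow if and only if the following holds for all $x,y\in S_X$ and $\varepsilon>0$:

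$(*)$ There are finitely many $u_i\in B_X$, each satisfying (1), with $\operatorname{dist}(y,\operatorname{conv}\{u_i\})<\varepsilon$.

If $(*)$ fails, separation gives $z^*\in X^*$ with $z^*(u-y)\ge\varepsilon$ for every $u\in B_X$ satisfying (1). So $T$ is not narrow.

Conversely, assume $(*)$. Fix $x,y\in S_X$, $z^*\in B_{X^*}$ and $0<\eta<1$. By $(*)$ there is $u_1\in B_X$ satisfying (1) for $(x,y,\eta)$, with $z^*(u_1-y)>-\eta$. Put $x'=(x+u_1)/\|x+u_1\|$. Again by $(*)$, there is $u_2\in B_X$ satisfying (1) for $(x',y,\eta)$, with $z^*(u_2-y)<\eta$.

Let $x^*\in S_{X^*}$ norm $x'+u_2$. Then $x^*(u_2)>1-\eta$ and $x^*(x+u_1)>(1-\eta)(2-\eta)$. So $x^*$ exceeds $1-3\eta$ at each of $x,u_1,u_2$. Hence every $u\in[u_1,u_2]$ satisfies
$$\|x+u\|>2-6\eta,\qquad\|T(u-y)\|<\eta.$$
Some $u$ on this segment also satisfies $|z^*(u-y)|<\eta$. Thus $T$ is narrow. ∎

## 3. Proofs of Theorem 2 and Theorem 1(a)

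For $\sigma\in\Delta$ put $T_\sigma=\sum_n\sigma_nT_n$. These operators are bounded by the Banach–Steinhaus theorem. Unconditional convergence makes $\sigma\mapsto T_\sigma$ strongly continuous, and
$$T=T_\sigma+T_{1-\sigma}.$$

**Proof of Theorem 2(a).** By Lemma 7, $G=\{\sigma:T_\sigma\text{ is narrow}\}$ is a $G_\delta$ subset of $\Delta$. It contains every nonzero finitely supported sequence, so it is dense. The map $\sigma\mapsto1-\sigma$ is a homeomorphism of $\Delta$. By Baire's theorem there is $\sigma\in G$ with $1-\sigma\in G$. The SD case is identical. ∎

**Proof of Theorem 2(b).** Fix $z^*\in X^*$. Put $R_n=(T_1+\dots+T_n,z^*)$ and $R=(T,z^*)$, as operators into $V=W\oplus_1\mathbb R$. Each $R_n$ is SD. By (F5), $R_n^*v^*\to R^*v^*$ in norm for every $v^*\in V^*$.

Fix $x,y\in S_X$ and $\varepsilon>0$. By Lemma 5 and (F4), there is
$$x^*\in\bigcap_{n,m}O(R_n,y,1/m)\subset\Omega_X\quad\text{with}\quad x^*(x)>1-\varepsilon/2.$$
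By Lemma 4, $\|ax^*+R_n^*v^*\|\ge a+v^*(R_ny)$ for all $n$, $a$ and $v^*$. Letting $n\to\infty$ gives the same inequality for $R$.

Lemma 4 now provides $u\in B_X$ with $x^*(u)>1-\varepsilon/2$ and $\|R(u-y)\|<\varepsilon$. Then $\|x+u\|>2-\varepsilon$. So $R$ is SD for every $z^*$, and $T$ is narrow. ∎

**Proof of Theorem 1(a).** Assume $(S_2)$ for all perfect compact spaces. Let $K$ be perfect, and let $T=\sum T_n$ be a pointwise unconditionally convergent series of narrow operators from $X=C(K,E)$ to $W$. All finite subsums are narrow. Define $R_0,R_1:C(\Delta,X)\to C(\Delta,W)$ by
$$(R_0f)(\sigma)=T_\sigma f(\sigma),\qquad(R_1f)(\sigma)=T_{1-\sigma}f(\sigma).$$
Each of $T_\sigma$ and $T_{1-\sigma}$ is SD for a dense set of $\sigma$. So $R_0$ and $R_1$ are narrow, by Lemma 6 and (F2).

The space $C(\Delta,X)=C(\Delta\times K,E)$ has $(S_2)$. Hence $T^\Delta=R_0+R_1$ is narrow. By (F3), $T$ is SD, and by (F2) it is narrow. The converse implication is immediate. ∎

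## 4. Atoms and separable reduction

By Singer's representation theorem, $C(K,E)^*$ is the space of regular $E^*$-valued Borel measures of bounded variation, with the variation norm. For $T:C(K,E)\to W$ and $t\in K$, consider the linear space of atoms
$$Y_t(T)=\{(T^*w^*)(\{t\}):w^*\in W^*\}\subset E^*.$$
Since $\|\mu+\delta_t\otimes e^*\|=\|\mu\|-\|\mu(\{t\})\|+\|\mu(\{t\})+e^*\|$, we have
$$\delta_t\otimes e^*\perp T^*W^*\iff e^*\perp Y_t(T). \tag{4}$$

**Lemma 8.** Let $L$ be compact and metrizable, $F$ separable, and $T:C(L,F)\to W$ an SD operator. Then $Y_t(T)\subset N(F)$ for a residual set of $t\in L$.

*Proof.* By Lemma 5 and (4), the set $\{(t,e^*):e^*\perp Y_t(T)\}$ is residual in $L\times\Omega_F$. The space $\Omega_F$ is second countable. By the Kuratowski–Ulam theorem, for a residual set of $t$ the section at $t$ is residual in $\Omega_F$, and hence norming. For such $t$, Lemma 4 shows that each $\varphi\in Y_t(T)$ is SD. ∎

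The use of $\pi$-bases and Rosenthal compacta in the next lemma is inspired by [8]. Recall that a *$\pi$-base* is a family of nonempty open sets such that every nonempty open set contains one of them. A *local $\pi$-base* at a point is defined in the same way, using only the neighbourhoods of that point.

**Lemma 9.** Let $F$ be separable and let $Y\subset N(F)$ be a linear subspace. Suppose that $Y$ is norm separable, or that $F$ contains no copy of $\ell_1$. Then $\{e^*\in\Omega_F:e^*\perp Y\}$ is residual in $\Omega_F$.

*Proof.* If $Y$ is separable, apply Lemma 5 to each functional in a countable dense subset of $Y$, and intersect the resulting residual sets.

Suppose that $F$ contains no $\ell_1$. By [9], $(B_{F^{**}},w^*)$ is a pointwise compact set of Baire-one functions on $(B_{F^*},w^*)$. By [10], it therefore has countable tightness. Let $q:B_{F^{**}}\to\mathbb R^Y$ be restriction to $Y$, and let $Q$ be its image with the product topology.

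As a continuous Hausdorff image of a countably tight compact space, $Q$ is countably tight. By Shapirovskii's theorem (see [11]), every point of a countably tight compact space has a countable local $\pi$-base. Also $q(B_F)$ is dense in $Q$ by Goldstine's theorem, so $Q$ is separable. Taking the union of local $\pi$-bases over a countable dense set gives a countable $\pi$-base $(V_n)$ of $Q$.

After shrinking, we may assume that each $V_n$ is a basic open set, defined by a finite set $A_n\subset Y$. Let $Y_0=\operatorname{span}\bigcup_nA_n$. By the separable case, it suffices to show that $e^*\perp Y_0$ implies $e^*\perp Y$.

Let $e^*\perp Y_0$, $\varphi\in Y$ and $\varepsilon>0$. The nonempty open set $\{z\in Q:z(\varphi)>\|\varphi\|-\varepsilon\}$ contains some $V_n$. Pick $y\in B_F$ with $q(y)\in V_n$. Apply Lemma 4 to the finite-rank operator whose coordinates are the elements of $A_n$. We obtain $u\in B_F$ with $e^*(u)>1-\varepsilon$ and $q(u)\in V_n$. Therefore $\|e^*+\varphi\|>1+\|\varphi\|-2\varepsilon$. ∎

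If $L$ is a Hausdorff quotient of $K$ and $F\subset E$ is a closed subspace, we regard $C(L,F)$ as a subspace of $C(K,E)$.

**Lemma 10.** Let $T_1,T_2,\dots$ be SD operators on $C(K,E)$, and let $A\subset C(K,E)$ be countable. There are a metrizable quotient $L$ of $K$ and a separable closed subspace $F\subset E$ such that $A\subset C(L,F)$ and each $T_j|_{C(L,F)}$ is SD.

If $E$ is separable, we may take $F=E$. If $E$ is Asplund, we may arrange that $F^*$ is separable and that
$$N(F)=\{\varphi|_F:\varphi\in N(E)\cap Z\} \tag{5}$$
for some linear subspace $Z\subset E^*$.

*Proof.* A separable closed unital subalgebra $\mathcal A\subset C(K)$ equals $C(L)$ for a metrizable quotient $L$. The closure of $\mathcal A\otimes F$ is then $C(L,F)$. Since $C(K)\otimes E$ is dense in $C(K,E)$, every countable set lies in a space of this form with $F$ separable.

Construct increasing sequences $\mathcal A_n$ and $F_n$, with $X_n=\overline{\mathcal A_n\otimes F_n}$ and $A\subset X_1$, as follows. Require $X_{n+1}$ to contain a solution $u$ of (1) for every $T_j$, every $\varepsilon=1/m$, and all $x,y$ in a countable dense subset of $S_{X_n}$. Then $\overline{\bigcup X_n}$ has the form $C(L,F)$ with $F=\overline{\bigcup F_n}$. By approximation, every $T_j$ is SD on this space. If $E$ is separable, start with $F_1=E$.

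Now let $E$ be Asplund. Cúth and Fabian [12, Theorem 2.3] proved that there is a family $\mathcal R$ of pairs $(F,Z)$ of separable closed subspaces of $E$ and $E^*$ with these properties:

- restriction maps $Z$ isometrically onto $F^*$;
- every pair of separable subspaces is contained in a member of $\mathcal R$;
- $\mathcal R$ is stable under closures of unions of increasing sequences.

In the construction above, choose increasing pairs $(F_n,Z_n)\in\mathcal R$ and increasing countable dense sets $D_n\subset Z_n$. For every $\varphi\in D_n$, require in addition that $F_{n+1}$ contain:

1. countably many pairs $x,y\in S_E$ that suffice to compute the supremum defining $d_E(\varphi)$;
2. for each $m$ and all $x,y$ in a countable dense subset of $S_{F_n}$, a vector $u\in B_E$ with $\|x+u\|>2-1/m$ and $|\varphi(u-y)|<d_E(\varphi)+1/m$.

Put $Z=\overline{\bigcup Z_n}$, so that $(F,Z)\in\mathcal R$. Let $\varphi\in\bigcup D_n$. Requirement 1 gives $d_F(\varphi|_F)\ge d_E(\varphi)$, because restricting $u$ to $B_F$ can only increase the infimum. Requirement 2 gives the reverse inequality. By continuity, $d_F(\varphi|_F)=d_E(\varphi)$ for all $\varphi\in Z$. Since $Z$ restricts onto $F^*$, this proves (5) and the separability of $F^*$. ∎

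## 5. Proofs of Theorem 1(b) and Theorem 3

The uses of (F5) and of Mazur's theorem below follow [1, Section 4].

**Proof of Theorem 1(b).** Suppose that $C(K,E)$ has $(S_2)$, and let $\varphi,\psi\in N(E)$. By (F2) and (F3), $\varphi^K$ and $\psi^K$ are narrow. Hence $(\varphi+\psi)^K$ is narrow, and $\varphi+\psi\in N(E)$ by (F3). So $N(E)$ is linear.

Now suppose that $N(E)$ is linear. We prove $(S_\infty)$ under a weaker convergence assumption. Let $T_n:C(K,E)\to W$ be narrow, and let $T$ be an operator such that $\sum_nw^*(T_nf)$ converges absolutely to $w^*(Tf)$ for all $f$ and $w^*$.

Fix $x,y\in S_{C(K,E)}$. Apply Lemma 10 to $(T_n)$ and $A=\{x,y\}$. In each of the three cases of the theorem, $N(F)$ is linear and Lemma 9 applies to $Y=N(F)$. It suffices to show that $T|_{C(L,F)}$ is SD. Indeed, (1) is then solvable for our arbitrary $x,y$, so $T$ is SD, and it is narrow by (F2). From now on all operators are restricted to $C(L,F)$.

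By Lemma 8, there is a residual set $G\subset L$ such that $Y_t(T_n)\subset N(F)$ for all $t\in G$ and all $n$. Fix $t\in G$ and $w^*\in W^*$, and put
$$\varphi_n=(T_n^*w^*)(\{t\})\in N(F),\qquad\varphi=(T^*w^*)(\{t\}).$$
For $e\in F$, consider the scalar measures $g\mapsto w^*(T_n(g\otimes e))$ on $L$. By (F5), their series converges unconditionally in norm, and its sum is $g\mapsto w^*(T(g\otimes e))$. Evaluating at $\{t\}$ shows that $\sum\varphi_n(e)$ converges unconditionally to $\varphi(e)$.

All finite subsums of $\sum\varphi_n$ lie in $N(F)$. By the SD version of Theorem 2(a), $\varphi$ is a sum of two elements of $N(F)$, so $\varphi\in N(F)$. Thus $Y_t(T)\subset N(F)$ for all $t\in G$.

By Lemma 9, the set $P=\{e^*\in\Omega_F:e^*\perp N(F)\}$ is norming for $F$. Hence $\{\delta_t\otimes e^*:t\in G,\ e^*\in P\}$ is norming for $C(L,F)$. By (4), each of its members is $\perp T^*W^*$. By Lemma 4, $T$ is SD on $C(L,F)$. ∎

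**Proof of Theorem 3.** Necessity is [1, Proposition 4.3(c)]. Suppose that $N(E)=\{0\}$ and that $T$ is SD. Fix a nonempty open $U\subset K$, $e\in S_E$ and $\varepsilon>0$. Choose a nonzero $h\in C(K)$ supported in $U$.

Apply Lemma 10 to $T$ and $A=\{h\otimes e\}$. Then $h\in C(L)$, $e\in F$ and $N(F)=\{0\}$. By Lemma 8, there is $t\in L$ with $h(t)\ne0$ and $Y_t(T|_{C(L,F)})=\{0\}$.

Choose continuous $g_k:L\to[0,1]$ with $g_k(t)=1$, whose supports lie in $\{h\neq0\}$ and shrink to $t$. By dominated convergence, $w^*(T(g_k\otimes e))\to0$ for every $w^*$. By Mazur's theorem, some convex combination $g$ of the $g_k$ satisfies $\|T(g\otimes e)\|<\varepsilon$. As a function on $K$, $g$ is nonnegative, has norm one and is supported in $U$. ∎

## 6. Examples

We will use the following observation twice. Functionals on $E\oplus_1\mathbb R$ are written as pairs.
$$\text{If }\varphi\in N(E)\text{ and }|s|\le\|\varphi\|,\text{ then }(\varphi,s)\in N(E\oplus_1\mathbb R).\quad\text{However, }(0,1)\notin N(E\oplus_1\mathbb R). \tag{6}$$

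For the first claim, let $x=(v,r)$ and $y$ be unit vectors, and write $v=\|v\|v_0$ with $v_0\in S_E$. Since $\|(\varphi,s)\|=\|\varphi\|$, (F1) gives $u\in B_E$ with $\|v_0+u\|>2-\varepsilon$ and $|\varphi(u)-(\varphi,s)(y)|<\varepsilon$. Then $\|v+u\|>1+\|v\|-\varepsilon$, so $(u,0)$ solves (1).

For the second claim, take $x=(0,1)$ and $y=-x$. If $u$ is in the unit ball and its last coordinate is less than $-1+\varepsilon$, then $\|x+u\|<2\varepsilon$.

### Example A: compact operators

*The space $E=\mathcal K(\ell_2)$ is SD-nonfriendly but not USD-nonfriendly. So $C(K,\mathcal K(\ell_2))$ has $(S_\infty)$ for perfect $K$, although the hypothesis of [1] fails.*

Write a nonzero $\varphi\in E^*$ as $\varphi(u)=\sum s_i\langle u\eta_i,\xi_i\rangle$, with orthonormal systems $(\eta_i)$ and $(\xi_i)$, $s_i\ge0$, $s_1>0$ and $\sum s_i=\|\varphi\|$. Let $x=-\langle\cdot,\eta_1\rangle\xi_1$. If $\|u_k\|\le1$ and $\|x+u_k\|\to2$, then $u_k\eta_1\to-\xi_1$ by uniform convexity of $\ell_2$. Hence $\limsup\varphi(u_k)\le\|\varphi\|-2s_1$. Taking $y$ with $\varphi(y)>\|\varphi\|-s_1$ shows that $\varphi\notin N(E)$.

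Next let $\varphi_n(u)=\frac1n\sum_{i\le n}\langle ue_i,e_i\rangle$, which has norm one. Given $x,y\in S_E$, choose unit vectors with $x\eta=\xi$. Let $P$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_n\}\cap\{\xi,\eta\}^\perp$, which has rank at least $n-2$. Then $u=\langle\cdot,\eta\rangle\xi+\varphi_n(y)P$ satisfies $\|u\|=1$, $\|x+u\|=2$ and $|\varphi_n(u-y)|\le3/n$. So $d_E(\varphi_n)\le3/n$.

### Example B: two renormings of Hilbert space

Let $Q=\{q\in B_{\ell_2}:q\ge0\}$. Regard $v=(c,a)\in\mathbb R\oplus\ell_2$ as the function $v(q)=c+\langle a,q\rangle$ on $Q$. Let $H$ be this space with the supremum norm,
$$\|(c,a)\|=\max\{c+\|a^+\|_2,\ \|a^-\|_2-c\}.$$
It is isomorphic to $\ell_2$. The norm is modelled on the renorming of $\ell_2$ with a Daugavet point by Haller, Langemets, Perreau and Veeorg [13]. The fact that $N(H)\neq\{0\}$ is essentially a dual form of their result.

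*For perfect $K$, the space $C(K,H)$ has $(S_\infty)$, although not all its narrow operators are $C$-narrow. The space $C(K,H\oplus_1\mathbb R)$ fails $(S_2)$.*

Let $\varphi(c,a)=c$. We show that $N(H)=\mathbb R\varphi$. The first assertion then follows from Theorems 1(b) and 3 and (F2). By (6), $N(H\oplus_1\mathbb R)$ contains $(\varphi,\pm1)$ but not $(0,1)$, which gives the second.

For a unit vector $q\in Q$ and $|r|\le1$, put $v_{r,q}=(r,(1-r)q)$. Then $\|v_{r,q}\|=v_{r,q}(q)=1$ and $\varphi(v_{r,q})=r$. Let $x,y\in S_H$. The unit vectors of $Q$ are weakly dense in $Q$, so $\theta x(q)>1-\varepsilon$ for some such $q$ and some sign $\theta$. The vector $u=\theta v_{\theta\varphi(y),q}$ solves (1) for $\varphi$. Thus $\varphi\in N(H)$.

Conversely, let $\psi\in N(H)$. Let $q$ be a unit vector with strictly positive coordinates, and put $x=(0,q)$. Given $y\in B_H$, choose $u_k\in B_H$ with $\|x+u_k\|\to2$ and $\psi(u_k)\to\psi(y)$. Since $x\ge0$ on $Q$, there are $q_k\in Q$ with $\langle q,q_k\rangle\to1$ and $u_k(q_k)\to1$. Then $q_k\to q$ in norm, so $u_k(q)\to1$.

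A weak cluster point $u=(c,a)\in B_H$ of $(u_k)$ satisfies $\psi(u)=\psi(y)$ and
$$c+\|a^+\|_2\le1=c+\langle a,q\rangle.$$
This forces $a=(1-c)q$, that is, $u=v_{c,q}$. So $\psi$ maps the segment $\{v_{r,q}:|r|\le1\}$ onto the symmetric interval $\psi(B_H)$. It therefore vanishes at the midpoint $(0,q)$. Such vectors $q$ span $\ell_2$, so $\psi\in\mathbb R\varphi$.

### Example C: "two" cannot be replaced by "one" in Theorem 2(a)

Let $E=L_1[0,1]\oplus_1\mathbb R$. Since $L_1$ has the Daugavet property, $N(L_1)=L_\infty$ [2]. Put
$$\psi_0=(\mathbf 1,1),\qquad\psi_n=(-\chi_{(2^{-n},2^{-n+1}]},0)\quad(n\ge1).$$
By (6), every finite subsum lies in $N(E)$, while the pointwise sum $(0,1)$ does not.

By Dini's theorem, $\sum|\psi_n(e)|$ converges uniformly on compact subsets of $E$. Hence $\sum\psi_n^{[0,1]}$ converges pointwise unconditionally on the separable space $C([0,1],E)$. By (F2) and (F3), all its finite subsums are narrow and its sum is not. This also shows that the hypothesis on $X$ in Theorem 2(b) cannot be omitted.

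### Example D: separability cannot be dropped from the theorem of [1]

*There is a USD-nonfriendly space $E$ such that $C(\Delta,E)$ fails $(S_2)$ and carries narrow operators that are not $C$-narrow.*

Let $\Gamma=B_{\ell_\infty}$, regarded as a set of functionals on $\ell_1$. Let $E=\ell_1\oplus\ell_2(\Gamma)$ with the norm
$$\|(f,a)\|=\max\Big\{\|a\|_2,\ \sup_{\gamma\in\Gamma}\big(|\gamma(f)|+|a_\gamma|\big)\Big\}.$$
This norm lies between $\max(\|f\|_1,\|a\|_2)$ and $\|f\|_1+\|a\|_2$.

**$E$ is USD-nonfriendly.** Let $\Phi=(\varphi,b)\in S_{E^*}$. Then $\|\varphi\|_\infty\le1$ and $\|b\|_2\le1$. Write $\varphi=\|\varphi\|\psi$ with $\psi\in S_{\ell_\infty}$. Since $b$ has countable support, there are arbitrarily small $\eta\in(0,1/2)$ such that $b_\gamma=0$ for $\gamma=-\eta\psi$. Fix such an $\eta$.

Choose $f$ with $\|f\|_1=1/2$ and $\beta:=\gamma(f)>0$, so that $\beta\le\eta/2$. Then $x=(f,(1-\beta)e_\gamma)$ has norm one. Suppose that $u=(g,a)\in B_E$ and $\|x+u\|>2-\varepsilon$, where $\varepsilon<\beta$.

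In the norm of $x+u$, the $\ell_2$ term is at most $2-\beta$, and the terms with index other than $\gamma$ are at most $3/2$. The remaining term is the maximum of the four numbers
$$\pm(\beta+\gamma(g))\pm(1-\beta+a_\gamma).$$
Each choice involving a minus sign gives at most $2-2\beta$. Therefore
$$\gamma(g)+a_\gamma>1-\varepsilon.$$

Since $a_\gamma\le1$, we get $\gamma(g)>-\varepsilon$, and so $\varphi(g)\le\varepsilon/\eta$. Since $|\gamma(g)|\le\eta$, we get $a_\gamma>1-2\eta$. So the part of $a$ off the coordinate $\gamma$ has norm at most $2\sqrt\eta$. As $b_\gamma=0$,
$$\Phi(u)\le\varepsilon/\eta+2\sqrt\eta.$$
Take $y\in S_E$ with $\Phi(y)$ close to 1, let $\varepsilon\to0$, and then let $\eta\to0$. This gives $d_E(\Phi)\ge1$.

**Two narrow operators.** Identify $\Delta$ with the space of sign sequences $\sigma=(\sigma_n)_{n\ge2}$, and put
$$\Phi_\sigma^\pm(f,a)=f_1\pm\sum_{n\ge2}\sigma_nf_n.$$
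These functionals have norm one and depend weak\* continuously on $\sigma$. We check the hypothesis of Lemma 6 for either sign. Fix $x=(f,a)\in S_E$, $y\in B_E$, $\varepsilon>0$, and a basic open set $U\subset\Delta$ prescribing $\sigma_2,\dots,\sigma_m$.

Choose a finitely supported $a'\in B_{\ell_2(\Gamma)}$ as follows.

- If $\|a\|_2=1$, let $a'$ be a finite truncation of $a$ with $\|a+a'\|_2>2-\varepsilon$.
- Otherwise, pick $\gamma$ with $|\gamma(f)|+|a_\gamma|>1-\varepsilon$, and let $a'=\theta e_\gamma$, where $\theta=\pm1$ and $\theta a_\gamma=|a_\gamma|$.

In both cases, if $g\in B_{\ell_1}$ is annihilated by every $\gamma\in\operatorname{supp}a'$, then $\|(g,a')\|\le1$ and $\|x+(g,a')\|>2-\varepsilon$.

By linear algebra, there is a finitely supported $g_0\in S_{\ell_1}$, with support beyond $m$, annihilated by these finitely many $\gamma$. Choose $\sigma\in U$ with $\Phi^\pm_\sigma(g_0,0)=1$, and put $v=(\Phi^\pm_\sigma(y)g_0,a')$. Then $\|v\|\le1$, $\|x+v\|>2-\varepsilon$ and $\Phi_\sigma^\pm(v-y)=0$.

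By Lemma 6 and (F2), the operators $S^\pm:C(\Delta,E)\to C(\Delta)$ given by $(S^\pm h)(\sigma)=\Phi_\sigma^\pm(h(\sigma))$ are narrow. Neither is $C$-narrow, because $S^\pm(g\otimes(e_1,0))=g$ for all $g\in C(\Delta)$. Their sum is $\lambda^\Delta$, where $\lambda(f,a)=2f_1$. Since $N(E)=\{0\}$, (F3) shows that this sum is not narrow.

## 7. What is not settled

The Kadets–Kalton–Werner problem is not settled here for a nonseparable $X$ containing a complemented copy of $\ell_1$. Outside the three classes in Theorem 1(b), linearity of $N(E)$ remains necessary for $(S_2)$. It is not sufficient in general, as $E=L_1$ and Example D show.
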